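Claude

*Autonomous unpublished manuscript*

PACS 63.20.Ry, 05.45.-a, 81.05.U-

# Frequency and stability of π-mode vibrations in the Lennard-Jones model of strained carbon chains

Nonlinear π-mode vibrations of a strained Lennard-Jones chain are studied analytically. The shape of the amplitude-frequency curve, known so far from computations, is established for every strain, for general exponents of the potential, and with or without distant neighbors. We then examine the linear stability of the chain with nearest-neighbor forces. Below the critical strain, the π-mode is stable for any chain length as long as no bond reaches the inflection point of the potential. This follows from a general result for log-concave bond stiffness. Above the critical strain, all vibrations near the new equilibrium positions are unstable in long chains. At sufficiently large strain, however, stability returns in a window of amplitudes, for all chain lengths at once. In the limit of large strain, the upper edge of this window is determined by one integral over a collision of two atoms.

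**Keywords**: carbon chains, nonlinear normal modes, Lennard-Jones potential, soft mode, Floquet stability

## 1. Introduction

A chain of carbon atoms has equal bonds in the cumulene form and alternating bonds in the polyyne form. Tension favors the alternation [1]. Chechin, Sizintsev and Usoltsev [2] found by density functional (DFT) calculations that the π-mode of cumulene softens above a certain strain, because each equilibrium position splits in two. They reproduced this effect with a Lennard-Jones (LJ) chain.

In [3], the same authors identified the critical strain of the LJ chain with the inflection point of the potential and tabulated the frequency at several energies. They also found that the new equilibrium is a saddle point (see also [4]), and checked numerically that vibrations near it are unstable.

Stability of the π-mode has its own literature. Sandusky and Page [5] studied realistic potentials by approximate methods and simulation, and found a period-doubling instability. For the Fermi-Pasta-Ulam (FPU) chains the problem leads to Lamé and Mathieu equations [6, 7]. Yoshimura [8] obtained rigorous results for polynomial potentials at high energy. We know of no proof of stability for the LJ chain that covers an explicit range of amplitudes and all chain lengths.

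In the present paper, we derive the complete amplitude-frequency law (Sec. 3) and prove such stability (Sec. 5). We also show that vibrations can *stabilize* a chain stretched far beyond the critical strain (Sec. 6).

## 2. π-mode in the strained chain

Consider an even number $N$ of unit masses with spacing $R=R_0(1+\eta)$ and periodic boundary conditions. Here $\eta$ is the strain, and the motion is longitudinal. Unless stated otherwise, nearest neighbors interact via
$$\varphi(r)=r^{-12}-r^{-6},\qquad R_0=2^{1/6}.$$
We call $k=\varphi''$ the *stiffness*. It is positive for $r<R_c=(26/7)^{1/6}$ and negative for $r>R_c$.

In the π-mode, atom $j$ is displaced by $(-1)^jy(t)/2$. The bond lengths alternate between $r=R-y$ and $R+y$, and
$$\ddot y=-2W'(y),\qquad W(y)=\varphi(R-y)+\varphi(R+y).\tag{1}$$
We take $y(0)=b\in(0,R)$ and $\dot y(0)=0$, so that $\dot y^2=4[W(b)-W(y)]$. The parameter $a$ of [2] equals $b/2$.

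## 3. Amplitude-frequency law

In this section we allow $\varphi=r^{-n}-r^{-m}$ with any $n>m>1$. We also allow all pairs of an infinite chain to interact. Only distances of odd order change in the π-mode, so Eq. (1) holds with
$$W(y)=\sum_l[\varphi(lR-y)+\varphi(lR+y)].$$
The sum contains either $l=1$ alone or all odd $l>0$. With $S_p=\sum_l l^{-p}$, the curvature $W''(0)$ changes sign at
$$R_c^{\,n-m}=\frac{n(n+1)S_{n+2}}{m(m+1)S_{m+2}}.$$
For the 12-6 potential this gives $\eta_c=10.87\%$ with nearest neighbors, as in [3]. With all pairs it gives $11.18\%$, measured from the equilibrium spacing of that model.

**Result 1.** *For $R\le R_c$, the frequency $\omega(b)$ increases strictly. For $R>R_c$, the function $W$ has exactly one minimum $y_*$ in $(0,R)$, and exactly one point $y_s\in(y_*,R)$ with $W(y_s)=W(0)$. In this case $\omega(b)$ is strictly monotonic on each of three intervals:*

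- *it rises from $0$ to $\sqrt{2W''(y_*)}$ on $(0,y_*)$;*
- *it falls to $0$ on $(y_*,y_s)$;*
- *it rises from $0$ to $\infty$ on $(y_s,R)$.*

To prove this, write the powers of $r$ as Laplace integrals:
$$W''(y)=\int_{-\infty}^{\infty}e^{\lambda y}g(|\lambda|)\,d\lambda,\qquad g(\lambda)=\frac{\lambda^{m+1}(\lambda^{n-m}-\lambda_0^{n-m})}{\Gamma(n)}\sum_l e^{-\lambda lR},\tag{2}$$
where $\lambda_0^{n-m}=\Gamma(n)/\Gamma(m)$. The function $g$ has the sign of $\lambda-\lambda_0$. Moreover, $g/\lambda^m$ is log-concave for $\lambda>\lambda_0$. Indeed, this is true of $\lambda^{n-m}$, $1-(\lambda_0/\lambda)^{n-m}$, $\lambda e^{-\lambda R}$ and $\lambda/\sinh\lambda R$.

**Shape of the wells.** Let $W=\sum_jc_jy^{2j}$. By Eq. (2),
$$W^{(2j+2)}(0)-\lambda_0^2W^{(2j)}(0)=2\int_0^\infty\lambda^{2j-2}(\lambda^2-\lambda_0^2)g\,d\lambda>0,\qquad j\ge1.$$
Also $W\to\infty$ as $y\to R$. Hence there is an index $\ell\ge1$ with $c_j\le0$ for $1\le j<\ell$ and $c_j>0$ for $j\ge\ell$. For $R\le R_c$, no $c_j$ with $j\ge1$ is negative, and there is a single well.

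For $R>R_c$, each of the functions $W''/y^{2\ell-2}$, $W'/y^{2\ell-1}$ and $[W-W(0)]/y^{2\ell}$ has a positive derivative on $(0,R)$ and runs from $-\infty$ to $+\infty$. Their unique zeros satisfy $y_1<y_*<y_s$ by Rolle's theorem. It also follows that $W'''>0$ on $[y_1,R)$.

**Large well.** For vibrations symmetric about $y=0$, the period is
$$T=2\int_0^1\frac{ds}{\sqrt\Delta},\qquad \Delta=\sum_{j\ge1}c_jb^{2j-2}(1-s^{2j})>0.$$
We have
$$b\,\partial_b\Delta=(2\ell-2)\Delta+2\sum_{j\ge1}(j-\ell)c_jb^{2j-2}(1-s^{2j})>0,$$
since no term is negative. Thus $T$ decreases. It tends to zero as $b\to R$, because $\Delta\to\infty$.

**Small wells.** We use Schaaf's criterion [9]. The period in a well with a nondegenerate minimum increases strictly with energy if two conditions hold:

1. $W'W'''<0$ wherever $W''=0$;
2. $5(W''')^2>3W''W''''$ wherever $W''>0$.

The first condition holds at $y_1$ by what was shown above. To check the second, put $f=W''$ and fix $y_0\in(y_1,R)$. Choose $h(y)=A(y_2-y)^{-m-1}$, with $A>0$ and $y_2>y_0$, so that $h=f$ and $h'=f'$ at $y_0$.

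The difference $f-h$ is an integral of the form (2), with a positive multiple of $\lambda^me^{-y_2\lambda}$ subtracted from the density on $\lambda>0$. By log-concavity, the part of this half-line where the new density is positive is an interval, possibly empty. So the density changes sign at most three times on the whole line, in the order $+,-,+,-$. By Descartes' rule for Laplace integrals [10], the number of zeros of $f-h$, counted with multiplicity, cannot exceed this number.

Suppose that $f''(y_0)>h''(y_0)$. Then $f-h$ has a double zero at $y_0$ and is positive nearby. It is negative at $y=0$ and tends to $+\infty$ as $y\to-R$. This gives four zeros, which is impossible. Therefore, at $y_0$,
$$ff''\le hh''=\frac{m+2}{m+1}f'^2<\frac53f'^2,$$
and the second condition holds.

It remains to note that the energy decreases with $b$ on $(0,y_*)$ and increases on $(y_*,y_s)$. The period diverges logarithmically as the energy approaches the saddle value $W(0)$. This proves Result 1.

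The divergence occurs on *both* sides of $y_s$. In the LJ model, the jump of frequency discussed in [2, 3] is therefore a narrow continuous dip to zero.

## 4. Equations for perturbations of the π-mode

We return to nearest-neighbor forces and put $k_\mp(t)=k(R\mp y(t))$. Perturb the even bonds by $e^{iqj}\xi_-$ and the odd bonds by $-e^{iqj}\xi_+$, where $q$ is a multiple of $2\pi/N$. Linearization gives
$$\ddot\xi_\mp=-2k_\mp\xi_\mp-2c\,k_\pm\xi_\pm,\qquad c=\cos q.\tag{3}$$
Perturbations with $q=0$ only move the solution within the family of π-modes and their translations, so we exclude them as usual. Changing the sign of $\xi_+$ reverses the sign of $c$. It is thus enough to consider $0<q\le\pi/2$.

The mode is *stable* at $q$ if all solutions of Eq. (3) are bounded. It is *unstable* if some solution grows exponentially. Stability at all such $q$ implies linear stability for every $N$.

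Put $\sigma=\sin q$, $e_-=(1,0)$, $e_+=(c,\sigma)$ and $\xi_\mp=e_\mp\cdot u$. Then
$$\ddot u=-2Ku,\qquad K=k_-e_-e_-^T+k_+e_+e_+^T.\tag{4}$$
Let $C=\cos(q/2)$ and $S=\sin(q/2)$. In the orthonormal basis $p_1=(C,S)$, $p_2=(-S,C)$, we have $e_\mp=Cp_1\mp Sp_2$. The reflection $P=\mathrm{diag}(1,-1)$ in this basis interchanges $e_-$ and $e_+$.

Consider a vibration symmetric about $y=0$, and let $\tau=T/4$ and $V=\dot r(\tau)$. The matrix $K$ is even in $t$, and $K(t+2\tau)=PK(t)P$. Hence
$$\Phi:\ u(t)\mapsto Pu(t+2\tau)$$
acts on the four-dimensional space of solutions. It has determinant 1, and its square is the monodromy operator. The number $e^{i\theta}$ is an eigenvalue of $\Phi$ when some nonzero solution satisfies
$$Pu(\tau)=e^{i\theta}u(-\tau),\qquad P\dot u(\tau)=e^{i\theta}\dot u(-\tau).\tag{5}$$
If this happens for two different $\theta\in(0,\pi)$, then the real operator $\Phi$ has four distinct eigenvalues on the unit circle, and the mode is stable.

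Split $u$ into its even and odd parts $u^e$ and $u^o$. For $0<\theta<\pi$, conditions (5) become
$$u^o(\tau)=iDu^e(\tau),\qquad \dot u^e(\tau)=iD\dot u^o(\tau),\tag{6}$$
where $D=\mathrm{diag}(\gamma,-1/\gamma)$ in the basis $p_1,p_2$, and $\gamma=\tan(\theta/2)$. Two integrals will govern the stability:
$$J_\pm=\int_0^\tau k_\pm\,(V^2-\dot r^2)\,dt=4\int_0^\tau k_\pm\,[W(y)-W(0)]\,dt.\tag{7}$$

## 5. Stability below the critical strain

**Result 2.** *Let $\varphi$ be any smooth potential with $k>0$, $k'<0$ and $(\ln k)''\le0$ on $[R-b,R+b]$. Then the π-mode is stable for all $q$. In particular, the π-mode of the LJ chain with $\eta\ge0$ is stable for every $N$ whenever $R+b<R_c$.*

Let us first check the hypotheses for the LJ chain. For $\rho<R_c$ we have $k(\rho)>0$ and $k'(\rho)<0$. With $v=(\rho/R_c)^6$,
$$\rho^2(\ln k)''=\frac{2(4v-1)(v-7)}{(1-v)^2}.$$
This is nonpositive for $4^{-1/6}R_c\le\rho<R_c$. The vibration stays in this range, since $R-b>2R_0-R_c>0.80R_c>4^{-1/6}R_c$. The hypotheses also hold for the Morse potential up to its inflection point, and for the Toda potential everywhere.

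For the proof, we follow eigenvalues as functions of the Floquet phase, a classical device [11]. Consider
$$-\ddot u=2\mu Ku$$
on $[-\tau,\tau]$ with conditions (5). Since $K$ is positive definite, this is a self-adjoint problem with eigenvalues $0\le\mu_1(\theta)\le\mu_2(\theta)\le\dots$, which are continuous in $\theta$. We show that
$$\mu_2(\pi-q)<1,\qquad \mu_2(0)>1,\qquad\mu_2(\pi)>1.\tag{8}$$
Then $\mu_2=1$ at two different phases in $(0,\pi)$, and the mode is stable.

**The phase $\theta=\pi-q$.** Here $\gamma=C/S$. The unit normals $f_\mp=Sp_1\pm Cp_2$ to $e_\mp$ satisfy $Df_\mp=e_\mp$ and $f_\mp\cdot e_\pm=\sigma$. Hence the trial functions
$$u=V(\alpha_-f_-+\alpha_+f_+)+i\dot r(t)(\alpha_-e_-+\alpha_+e_+)\tag{9}$$
obey the first condition in (6) for all complex $\alpha_\mp$.

Equation (1) gives $\dddot r=-2(k_-+k_+)\dot r$ and $\ddot r(\pm\tau)=0$. Therefore $\int\ddot r^2dt=2\int(k_-+k_+)\dot r^2dt$ on $[-\tau,\tau]$. Using this identity, we find
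$$\int_{-\tau}^{\tau}\big(|\dot u|^2-2u^*Ku\big)\,dt=-4\sigma^2\big(|\alpha_-|^2J_++|\alpha_+|^2J_-\big).\tag{10}$$
Both $J_\pm$ are positive, because $k>0$ and $W$ is convex. The min-max principle now gives the first inequality in (8).

**The phases $\theta=0,\pi$.** Here the eigenfunctions can be chosen real and either even or odd. They extend to all $t$ by $u(t+2\tau)=\pm Pu(t)$. The eigenvalue $\mu=0$ is simple, its eigenfunction being the constant $p_1$ or $p_2$. We prove that all other eigenvalues exceed 1.

Until the end of this proof, integrals without limits are taken over $[0,2\tau]$. Let $\Pi$ be positive inside this interval with simple zeros at its ends. Let $F$ vanish at the ends, and let $w>0$. Integration by parts gives Picone's inequality:
$$\int\frac{\dot F^2}{w}\,dt+\int\frac{F^2}{\Pi}\frac{d}{dt}\frac{\dot\Pi}{w}\,dt=\int\frac{\Pi^2}{w}\Big(\frac{d}{dt}\frac F\Pi\Big)^2dt\ge0.\tag{11}$$

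An odd eigenfunction vanishes at $0$ and $2\tau$. Applying (11) to its components with $\Pi=\dot r$ and $w=1$, we obtain
$$2\mu\int u\cdot Ku=\int|\dot u|^2\ge2\int(k_-+k_+)|u|^2>2\int u\cdot Ku.$$
Thus $\mu>1$.

An even eigenfunction with $\mu>0$ has $\dot u(0)=\dot u(2\tau)=0$. Put $F_\mp=\int_0^tk_\mp\xi_\mp\,dt$. Since $\dot u=-2\mu(F_-e_-+F_+e_+)$, both $F_\mp$ vanish at the ends. They satisfy
$$-\frac{d}{dt}\frac{\dot F_\mp}{k_\mp}=2\mu(F_\mp+cF_\pm).$$
Multiplying by $F_\mp$ and integrating, we get
$$\int\Big(\frac{\dot F_-^2}{k_-}+\frac{\dot F_+^2}{k_+}\Big)\le2\mu\int(|F_-|+|F_+|)^2.\tag{12}$$
Now define
$$\bar r=\frac{\int k_-r}{\int k_-},\qquad \Pi_-=\int_0^tk_-(\bar r-R+y)\,dt,\qquad\Pi_+=\int_0^tk_+(R+y-\bar r)\,dt.$$
Each integrand changes sign once, from plus to minus, and $\Pi_+(t)=\Pi_-(2\tau-t)$. So both functions are admissible in (11), and $-\frac{d}{dt}(\dot\Pi_\mp/k_\mp)=\dot r$. We claim that
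$$Z=\dot r/2-\Pi_--\Pi_+>0\qquad\text{for }0<t<2\tau.\tag{13}$$
Given this claim, (11) and the Cauchy-Schwarz inequality yield
$$\int\Big(\frac{\dot F_-^2}{k_-}+\frac{\dot F_+^2}{k_+}\Big)\ge\int\dot r\Big(\frac{F_-^2}{\Pi_-}+\frac{F_+^2}{\Pi_+}\Big)>2\int(|F_-|+|F_+|)^2.$$
Comparison with (12) shows that $\mu>1$.

**Proof of the claim.** We have $Z(0)=0$, $Z(2\tau-t)=Z(t)$, and
$$\dot Z=\int_{R-y}^{R+y}|k'(\rho)|\,(\rho-\bar r)\,d\rho.$$
It suffices to show that, for $0<y\le b$, the mean of $\rho$ on $[R-y,R+y]$ with weight $|k'|$ exceeds $\bar r$. We use the elementary fact that multiplying a weight by an increasing factor raises the mean of an increasing function.

By log-concavity, $|k'|/k$ is nondecreasing. So the mean with weight $|k'|$ is at least the mean $\bar\rho(y)$ with weight $k$.

Next, $R-\bar\rho(y)$ is the mean on $[0,y]$, with weight $W''$, of the strictly increasing function
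$$Y(s)=s\,\frac{k(R-s)-k(R+s)}{k(R-s)+k(R+s)}.$$
Hence $\bar\rho(y)\ge\bar\rho(b)$.

Finally, $R-\bar r$ is the mean of $Y$ on $[0,b]$ with weight $W''/\sqrt{W(b)-W}$. The extra factor increases strictly, so $\bar\rho(b)>\bar r$. This proves (13) and Result 2.

**Size of the stable range.** Near the critical strain, the bound $b<R_c-R$ cannot be doubled. Put $b=2(R_c-R)$ and let $R\to R_c$ from below. In the variable $s=\omega t/2$, Eq. (3) at $q=\pi/2$ tends to
$$\xi''+(2+4\cos2s)\xi=0,$$
a Mathieu equation of the kind known from the FPU-α chain [7]. The value 2 lies inside its first instability interval, approximately $(-1.39,\,2.38)$ [12].

## 6. Loss and recovery of stability in the LJ chain

We begin with the soft branch, for which the numerical finding of [3] extends easily to all strains and amplitudes.

**Result 3.** *For $R>R_c$, every vibration inside a small well is unstable if $N$ is divisible by 4. It is also unstable for all sufficiently large even $N$.*

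In the right well $y>0$, so $k_+\le-\nu^2/2$ with some $\nu>0$. At $q=\pi/2$, Eq. (3) gives $\ddot\xi_+=2|k_+|\xi_+$. The solution with $\xi_+(0)=1$ and $\dot\xi_+(0)=0$ grows at least as $\cosh\nu t$. Floquet multipliers are continuous in $q$, so the instability persists at $q=\pi/2-\pi/N$ for large $N$.

The large well behaves differently. Let $r_0=R-b<1$ be the distance of closest approach, and put
$$L=R/r_0,\qquad\beta=1-r_0^6.$$
The energy of a pair at closest approach is $\varphi(r_0)=\beta/(1-\beta)^2$. Define
$$I(\beta)=\frac16\int_0^1\frac{(v-1+\beta)\,v^{-1/6}\,dv}{\sqrt{(1-v)(v+\beta)}}.\tag{14}$$

This function has the sign of $\langle v\rangle_\beta-1+\beta$, where the mean is taken with weight $v^{-1/6}[(1-v)(v+\beta)]^{-1/2}$. The mean increases with $\beta$, because the logarithmic $\beta$-derivative of the weight increases with $v$. Also $\langle v\rangle_0=2/5$. Therefore $I$ has exactly one zero $\beta_*\in(0,1)$, where it passes from negative to positive values. By Euler's integral, $\beta_*$ solves
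$$\beta=\frac38\,\frac{{}_2F_1(\frac12,\frac32;\frac73;\frac1{1+\beta})}{{}_2F_1(\frac12,\frac12;\frac43;\frac1{1+\beta})}.$$
The series give $\beta_*\approx0.43$. The corresponding pair energy is about 5.4 depths of the LJ well.

**Result 4.** *For every $\delta>0$ there is a number $L_\delta$ such that, for $\eta\ge0$ and $L\ge L_\delta$:*

- *if $\delta\le\beta\le\beta_*-\delta$, the π-mode is stable for all $q$, and hence for all $N$;*
- *if $\beta_*+\delta\le\beta<1$, it is unstable for all $q$, and hence for all $N\ge4$.*

Since $L>R$, both statements apply at sufficiently large strain. The second also applies at any fixed $\eta\ge0$ once the amplitude is large enough, because then $r_0\to0$.

**A stability criterion.** Suppose that the even and the odd solutions of Eq. (4) are each determined by their value at $\tau$. Write
$$\dot u^e(\tau)=\Lambda^eu^e(\tau),\qquad\dot u^o(\tau)=\Lambda^ou^o(\tau).$$
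The matrices $\Lambda^{e}$ and $\Lambda^{o}$ are symmetric by conservation of the Wronskian. Suppose also that their diagonal entries in the basis $p_1,p_2$ are positive.

Then (5) has no nonzero solution for $\theta=0$ or $\pi$. For $\theta=0$, for example, it requires $u^o_1=u^e_2=0$ and $\Lambda^e_{11}u^e_1=\Lambda^o_{22}u^o_2=0$ at $t=\tau$. For $0<\theta<\pi$, Eq. (6) has a nonzero solution exactly when
$$\det(\Lambda^e+D\Lambda^oD)=(\Lambda^e_{11}+\gamma^2\Lambda^o_{11})(\Lambda^e_{22}+\gamma^{-2}\Lambda^o_{22})-(\Lambda^e_{12}-\Lambda^o_{12})^2=0.$$
This determinant tends to $+\infty$ as $\gamma\to0$ or $\infty$. Its minimum has the sign of
$$G=\sqrt{\Lambda^e_{11}\Lambda^e_{22}}+\sqrt{\Lambda^o_{11}\Lambda^o_{22}}-|\Lambda^e_{12}-\Lambda^o_{12}|.\tag{15}$$
If $G<0$, there are two positive roots $\gamma$, and the mode is stable. If $G>0$, no eigenvalue of $\Phi$ lies on the unit circle. Since $\det\Phi=1$, the mode is then unstable. It remains to find the sign of $G$, uniformly in $q$.

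**The orbit.** Measure lengths in units of $r_0$ and energies in units of $r_0^{-12}$. The spacing becomes $L$, and the potential becomes $\varphi=r^{-12}-(1-\beta)r^{-6}$. All estimates below are uniform in $q$, in $\eta\ge0$ and in $\delta\le\beta<1$, for large $L$. The symbol $\asymp$ means equality up to factors bounded above and below.

Put $\chi=-k(2L)$. Since $2R\ge2R_0>R_c$, we have $\chi\asymp r_0^6L^{-8}$, so $0<\chi=O(L^{-8})$. For $s\ge L$ and $0\le j\le3$, we have $\varphi^{(j)}(s)=O(\chi L^{2-j})$. In particular, $k_+=O(\chi)$ on $[0,\tau]$.

We also have $\beta-\varphi(r)=(1-r^{-6})(r^{-6}+\beta)\ge\delta(r-1)/r$. Energy conservation thus gives, for $1\le r\le L$,
$$\dot r^2=4[\beta-\varphi(r)+\varphi(2L-1)-\varphi(2L-r)]=4[\beta-\varphi(r)]\,[1+O(L^{-6})].\tag{16}$$
So the orbit lies in the large well, with $V\asymp1$, $\tau\asymp L$ and $r(t)\asymp1+t$ on $[0,\tau]$. Moreover, $\ddot r(0)\asymp1$.

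**The unperturbed problem.** In Cartesian components $u=(z,w)$,
$$K=(k_-+k_+)e_-e_-^T+\sigma k_+B,\qquad B=\begin{pmatrix}-\sigma&c\\c&\sigma\end{pmatrix}.$$
Without the last term, Eq. (4) splits into $\ddot w=0$ and $\ddot z=-2(k_-+k_+)z$. The odd solution of the second equation is $z_o=\dot r/V$.

Let $z$ be the even solution with $z(0)=1$. Since $k_-+k_+=O((1+t)^{-8})$, Gronwall's inequality gives $z=O(1+t)$. Hence $\dot z(t)=\dot z(\tau)+O((1+t)^{-6})$ and $z(\tau)=\tau\dot z(\tau)+O(1)$. The Wronskian of $z$ and $\dot r$ gives $\dot z(\tau)=-\ddot r(0)/V$. Thus $z_e=z/z(\tau)$ is bounded, and $\kappa=\dot z_e(\tau)\asymp1/L$ is positive.

The unperturbed matrix solutions, normalized to the identity at $\tau$, and their derivatives at $\tau$ are
$$U_0^e=\mathrm{diag}(z_e,1),\quad \Lambda_0^e=\mathrm{diag}(\kappa,0),\qquad U_0^o=\mathrm{diag}(z_o,t/\tau),\quad\Lambda_0^o=\mathrm{diag}(0,1/\tau).$$

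**The perturbation.** For either parity, consider the Green function with zero value at $\tau$. In each component it is a product of an entry of $U_0$ with $(z_o-z_e)/\kappa$ or $\tau-t$, so it is $O(L)$. The perturbation therefore acts with norm $O(\sigma\chi L^2)\ll1$ on bounded functions.

Consequently, the full boundary problems are uniquely solvable, and their matrix solutions are $U=U_0+O(\sigma\chi L^2)$. Green's identity gives
$$\Lambda=\Lambda_0-2\sigma\int_0^\tau k_+U_0BU_0\,dt+O(\sigma^2\chi^2L^3).\tag{17}$$
The corrections to the Cartesian entries are $O(\sigma^2\chi L)$ on the diagonal and $O(\sigma\chi L)$ off it. Recall that $\sigma=2SC$. In the basis $p_1,p_2$, the diagonal entries equal $\kappa C^2$, $\kappa S^2$, $S^2/\tau$ and $C^2/\tau$, up to $O(\sigma^2\chi L)$. All four are positive, as the criterion requires. Furthermore,
$$\Lambda^e_{12}=-\frac{\kappa\sigma}2\,[1+O(\chi L^2)],\qquad\Lambda^o_{12}=\frac{\sigma}{2\tau}\,[1+O(\chi L^2)],$$
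$$\det\Lambda^e=\kappa\Lambda^e_{ww}+O(\sigma^2\chi^2L^2),\qquad\det\Lambda^o=\Lambda^o_{zz}/\tau+O(\sigma^2\chi^2L^2).$$

Insert $\Lambda_{11}\Lambda_{22}=\Lambda_{12}^2+\det\Lambda$ into Eq. (15) and expand the square roots. The leading terms cancel, because $\Lambda^e_{12}$ and $\Lambda^o_{12}$ have opposite signs. Using Eq. (17), we are left with
$$G=\frac{\Lambda^e_{ww}+\Lambda^o_{zz}}\sigma+O(\sigma\chi^2L^3)=-\frac{2\sigma}{V^2}J_++O(\sigma\chi^2L^3).$$

In Eq. (7) we have $k_+=-\chi+O(\chi r/L)$ and $W(y)-W(0)=\varphi(r)+O(\chi L^2)$. Together with Eq. (16), this gives
$$J_+=-2\chi\left[\int_1^\infty\frac{\varphi(r)\,dr}{\sqrt{\beta-\varphi(r)}}+O(1/L)\right].$$
The substitution $v=r^{-6}$ turns the integral into $I(\beta)$. Hence
$$G=\frac{4\sigma\chi}{V^2}\,\big[I(\beta)+O(1/L)\big].\tag{18}$$
On each of the two ranges of $\beta$ in Result 4, the function $I$ is bounded away from zero. This completes the proof.

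## 7. Simple interpretation of the recovery of stability

At large strain, the π-mode is a sequence of pair collisions separated by almost free flights. For hard particles this motion is marginally stable. The weak force along the long bonds therefore decides the outcome.

The trial function (9) with $\alpha_+=0$ displaces colliding pairs relative to one another. By Eq. (10), the long bond enters with its stiffness weighted by $V^2-\dot r^2$. This stiffness is negative. But the weight is also negative while the colliding atoms cross their attractive well, where they move faster than in free flight.

The integral $I$ is proportional to the time integral of the potential energy during one collision. For slow collisions the attractive well dominates, so $J_+>0$, as it is for a convex potential. For fast collisions the repulsive core dominates, and stability is lost. The wave number enters the leading term of Eq. (18) only through the factor $\sin q$, which is why the limiting threshold is the same for all $N$.

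## 8. Conclusion

We have proved that the LJ model has one hard branch of the π-mode below the critical strain, and exactly one soft and one hard energy branch above it. This holds for general exponents and with all pair interactions.

With nearest-neighbor forces, the π-mode of a stretched chain of any length is linearly stable as long as its bonds stay below the inflection point. The soft branch is unstable in long chains, and every ring with $N\ge4$ is unstable at large enough amplitude. In a strongly stretched chain, whose uniform equilibrium is unstable, vibrations with pair energies from near zero to about 5.4 well depths are linearly stable for all $N$.

These results concern longitudinal motion in the classical model, and they do not give a complete stability diagram. We have not estimated $L_\delta$, so we do not claim that the stability window occurs at strains that real carbyne can sustain. Moderate amplitudes in the large well at 15% strain remain open, as does the soft branch in short rings with $N$ not divisible by 4.
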